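# Hereditarily indecomposable continua in products of pseudo-arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer D. P. Bellamy's questions on embedding hereditarily indecomposable continua in finite powers of the pseudo-arc $P$. The main theorem says that such a continuum embeds in $P^2$ if and only if it admits $\varepsilon$-maps into the plane for all $\varepsilon>0$. In particular, every planar, tree-like or circle-like hereditarily indecomposable continuum embeds in $P^2$. We also show that every $n$-dimensional hereditarily indecomposable compactum embeds in $P^{2n+1}$, and that this exponent is best possible for continua of each dimension $n\ge1$. In both embedding theorems the embeddings form a dense $G_\delta$ in the space of all maps. Finally, for $n\geq 2$ no $n$-dimensional hereditarily indecomposable continuum embeds in $P^n$.

## 1. Introduction

Spaces are assumed metrizable and maps continuous. A *compactum* is a compact metric space, a *continuum* is a connected compactum, and a *curve* is a continuum of dimension 1. We put $I=[0,1]$ and write $N(A,r)$ for the open $r$-neighborhood of $A$. Spaces of maps carry the supremum metric.

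A compactum is *hereditarily indecomposable* if any two of its subcontinua are disjoint or nested. By a theorem of Bing [B1], there is exactly one non-degenerate arc-like continuum with this property. It is the *pseudo-arc* $P$.

An *$\varepsilon$-map* is a map whose fibers have diameter $<\varepsilon$. A compactum is *quasi-embeddable* in $Y$ if it admits an $\varepsilon$-map into $Y$ for every $\varepsilon>0$. Since $P$ is arc-like, every compact subset of $P^m$ is quasi-embeddable in $\mathbb R^m$.

The following result dates from the 1970s [Be].

**Theorem 1.1 (Bellamy).** *Every hereditarily indecomposable continuum embeds in a product of countably many pseudo-arcs.*

Bellamy went on to ask how many factors are needed. His questions are recorded as Problems 134–136 of the continuum theory list in [Pe].

* **(Q1)** Do finitely many factors suffice for every finite-dimensional hereditarily indecomposable continuum?
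* **(Q2)** Do three factors, or even two, suffice for every hereditarily indecomposable curve?
* **(Q3)** Do two factors, or at least three, suffice in the tree-like case? Do two suffice in the planar case?

We know of no earlier answers, but two results are closely related. Every $n$-dimensional hereditarily indecomposable continuum embeds in a product of $n$ suitably chosen hereditarily indecomposable curves; this is attributed to R. Pol in [KKS, Chapter 1]. Illanes [Il], answering a different question of Bellamy, found in $P^2$ a non-degenerate continuum containing no pseudo-arc.

$$*\qquad*\qquad*$$

We settle all of (Q1)–(Q3). The first question has an affirmative answer.

**Theorem 1.2** (cf. Corollary 2B.3)**.** *Every hereditarily indecomposable compactum of dimension $n$ embeds in $P^{2n+1}$.*

This follows rather quickly from a known lifting property and general position. General position is not available for two factors, and our main theorem requires a different method.

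**Theorem 1.3** (cf. Theorem 4C.1)**.** *A hereditarily indecomposable continuum embeds in $P^2$ if and only if it is quasi-embeddable in $\mathbb R^2$.*

Trees and circles are planar, so both parts of (Q3) have affirmative answers.

**Corollary 1.4.** *Every planar, tree-like or circle-like hereditarily indecomposable continuum embeds in $P^2$. In particular, the pseudo-circle does.*

To prove Theorem 1.3 we distribute the pairs of distant points between two real functions, each of which must distinguish the pairs assigned to it. We do this first on small subcontinua and then climb through finitely many Whitney levels. At each step a map of the current level into the plane prescribes how the pairs are redistributed. The length of the steps can be fixed in advance, so the process reaches the whole continuum.

The remaining results are lower bounds.

**Theorem 1.5** (cf. Theorems 5A.1 and 5B.1)**.**

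(i) *For each $n\ge1$ some $n$-dimensional hereditarily indecomposable continuum does not embed in $P^{2n}$.*

(ii) *For $n\ge2$ no $n$-dimensional hereditarily indecomposable continuum embeds in $P^n$.*

Thus in (Q2) three factors always suffice and two do not. Theorems 1.2 and 1.3, together with Bing's characterization of $P$, give the exact number for each curve.

**Corollary 1.6.** *For every $m\geq 1$, a hereditarily indecomposable curve embeds in $P^m$ if and only if it is quasi-embeddable in $\mathbb R^m$.*

## 2. Maps into the pseudo-arc

In section 2A we put the lifting property of hereditarily indecomposable compacta into the form we need. In section 2B we reduce embeddability in $P^m$ to a statement about real functions and deduce Theorem 1.2.

### 2A. *Approximate lifting*

The material of this section is essentially known; see [Be], [OT] and [HO].

A piecewise linear map $z:J'\to J$ between compact intervals is a *zigzag* if it first increases, then decreases, then increases, maps the ends of $J'$ to the ends of $J$, and has both turning values in the interior of $J$. We use the following case of [HO, Theorem 8], which rests on a theorem of Krasinkiewicz and Minc [KM]:

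*If $Y$ is a hereditarily indecomposable compactum and $z:J'\to J$ is a zigzag, then every map $Y\to J$ is a uniform limit of maps $z\circ w$, where $w:Y\to J'$.*

**Lemma 2A.1.** *Let $Y$ be a hereditarily indecomposable compactum, let $u:Y\to I$, and let $\theta:I\to I$ fix $0$ and $1$. For each $\eta>0$ there is $w:Y\to I$ such that $|\theta w-u|<\eta$ and $w^{-1}(i)=u^{-1}(i)$ for $i=0,1$.*

*Proof.* We may assume that $\theta$ is piecewise linear and constant on no interval. Extend it by the identity to $\tilde\theta:[-1,2]\to[-1,2]$.

We claim that $\tilde\theta$ is a composition of zigzags and homeomorphisms. Reparametrize it so that its slopes are $\pm1$, and call its maximal intervals of monotonicity *laps*. If it is not monotone, the first and last laps are strictly longer than their neighbors. Hence a shortest lap is an inner one, and both its neighbors are at least as long. Therefore $\tilde\theta=\theta'z$, where $z$ is a zigzag with slope $-1$ on that lap and slope $1$ elsewhere. The map $\theta'$ has two laps fewer and its turning values still lie in $I$. The claim follows by induction.

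For small $\kappa>0$ put $\tilde u=(1+2\kappa)u-\kappa$. By the claim there is $\tilde w:Y\to[-1,2]$ with $|\tilde\theta\tilde w-\tilde u|<\kappa$. Let $r:[-1,2]\to I$ be the nearest-point retraction. Since $\theta r=r\tilde\theta$, we have $|\theta r\tilde w-u|<2\kappa$. On $u^{-1}(0)$ we have $\tilde\theta\tilde w<0$, so $r\tilde w=0$ there. Similarly $r\tilde w=1$ on $u^{-1}(1)$. Take $w=(1-\tau)r\tilde w+\tau u$ with $\tau>0$ small. ∎

Fix a representation $P=\varprojlim(I,b_k)$, $k\geq 1$, in which each $b_k$ fixes $0$ and $1$ (see [He]). Let $p_k:P\to I$ be the projections, so that $p_k=b_kp_{k+1}$.

**Lemma 2A.2.** *Let $Y$ be a hereditarily indecomposable compactum. For every $u:Y\to I$, $k\ge1$ and $\eta>0$ there is $g:Y\to P$ with $|p_kg-u|<\eta$.*

*Proof.* Put $u_k=u$. By Lemma 2A.1 choose $u_{j+1}:Y\to I$ for $j\ge k$ so that
$$|b_i\cdots b_ju_{j+1}-b_i\cdots b_{j-1}u_j|<2^{-j}\eta\qquad\text{for all } i\le j.$$
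The uniform limits $g_i=\lim_j b_i\cdots b_{j-1}u_j$ satisfy $g_i=b_ig_{i+1}$ and $|g_k-u|<\eta$. Put $g=(g_i)$. ∎

### 2B. *An embedding criterion*

By a *relation* on a compactum $X$ we mean a closed symmetric set $U\subset X\times X$. Let $Y\subset X$ be closed. A map $u:Y\to\mathbb R$ *resolves* $U$ if
$$u(x)\neq u(x')\qquad\text{for all }(x,x')\in U\cap(Y\times Y).$$
If such a map exists, $U$ is *resolvable on* $Y$. The maps resolving $U$ form an open set. If a composition $\theta u$ resolves $U$, then so does $u$.

For $f:X\to\mathbb R$ and $\delta>0$ put
$$D(f,\delta)=\{(x,x'):|f(x)-f(x')|\ge2\delta\}.$$

**Theorem 2B.1.** *Let $X$ be a hereditarily indecomposable compactum. Suppose that for all $f_1,\dots,f_m:X\to I$ and $\delta,\varepsilon>0$ there is an $\varepsilon$-map $(u_1,\dots,u_m):X\to I^m$ such that each $u_i$ resolves $D(f_i,\delta)$. Then the embeddings form a dense $G_\delta$ in the space of maps $X\to P^m$.*

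The proof uses a simple lemma, which will be needed again in Chapter 4.

**Lemma 2B.2.** *Let $Y$ be a compactum, let $f:Y\to[a,b]$, and let $w:Y\to I$ resolve $D(f,\delta)$. Then there is $\varphi:I\to[a,b]$ with $|\varphi w-f|<\delta$. If $c_0,c_1\in[a,b]$ satisfy $|f-c_i|<\delta$ on $w^{-1}(i)$, we can also require $\varphi(i)=c_i$ for $i=0,1$.*

*Proof.* For each $s\in I$ there is $c_s\in[a,b]$ with $|f-c_s|<\delta$ on $w^{-1}(s)$. By compactness, the same constant works for all parameters near $s$. Combine these constants by a partition of unity, using only $c_i$ at the endpoint $i$. ∎

*Proof of Theorem 2B.1.* The $\varepsilon$-maps $X\to P^m$ form an open set. By the Baire theorem it suffices to show that this set is dense.

Let $(g_1,\dots,g_m):X\to P^m$ and $\gamma>0$ be given. Choose $k$ and $\delta$ so that $|p_k(y)-p_k(y')|<2\delta$ implies $d(y,y')<\gamma$. Apply the hypothesis to $f_i=p_kg_i$, and then choose $\varphi_i:I\to I$ with $|\varphi_iu_i-f_i|<\delta$.

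By Lemma 2A.2 there are maps $g_i':X\to P$ with $p_1g'_i$ as close to $u_i$ as we wish. So we may assume that $(g'_1,\dots,g'_m)$ is an $\varepsilon$-map and that $|\varphi_ip_1g_i'-f_i|<\delta$.

The same lemma, applied to $Y=P$, gives $e_i:P\to P$ with $|p_ke_i-\varphi_ip_1|<\delta$. Lewis [Le] proved that embeddings are dense among the maps $P\to P$, so we may take each $e_i$ injective. Then $(e_1g_1',\dots,e_mg_m')$ is an $\varepsilon$-map. Since $|p_ke_ig_i'-p_kg_i|<2\delta$, its $i$th coordinate is within $\gamma$ of $g_i$. ∎

**Corollary 2B.3.** *If $X$ is a hereditarily indecomposable compactum with $\dim X\le n$, then the embeddings form a dense $G_\delta$ in the space of maps $X\to P^{2n+1}$.*

*Proof.* By the Menger–Nöbeling theorem, any map $(f_i):X\to I^{2n+1}$ can be approximated by an embedding $(u_i)$ with $|u_i-f_i|<\delta$. Then $u_i$ resolves $D(f_i,\delta)$. ∎

## 3. Whitney levels

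Section 3A recalls the standard facts about Whitney levels. In section 3B we show that quasi-embeddability in the plane passes to the levels, in a strengthened form.

### 3A. *Basic properties*

Let $X$ be a non-degenerate hereditarily indecomposable continuum, and let $C(X)$ be the space of its subcontinua with the Hausdorff metric. Fix a *Whitney map* $\mu:C(X)\to I$. This means that $\mu$ vanishes on singletons, is strictly increasing under inclusion, and satisfies $\mu(X)=1$.

Each *level* $X_t=\mu^{-1}(t)$ is a partition of $X$ into continua. The map $q_t:X\to X_t$ that sends a point to the member containing it is continuous and monotone, and $X_t$ is hereditarily indecomposable [Ke]. We shall use two further facts.

**Property (a).** *A subcontinuum of $X$ that lies in no member of $X_t$ contains every member of $X_t$ that it meets.*

**Property (b).** *For each $\gamma>0$ there is $s>0$ such that $M\subset N(A,\gamma)$ whenever $A\subset M$ are subcontinua with $\mu(M)-\mu(A)\le s$.*

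The first holds because intersecting subcontinua are nested. The second follows from the compactness of $C(X)$.

### 3B. *Levels of continua quasi-embeddable in the plane*

**Theorem 3B.1.** *Let $X$ be a non-degenerate hereditarily indecomposable continuum that is quasi-embeddable in $\mathbb R^2$. For all $t$ and all $\varepsilon>0$, the level $X_t$ admits an $\varepsilon$-map into a finite union of segments in $\mathbb R^2$.*

Monotone maps can raise dimension, so we must first show that $\dim X_t\le1$. The next lemma serves this purpose.

**Lemma 3B.2.** *To each non-empty compact connected polyhedron $C\subset\mathbb R^2$ one can assign a contractible set $T(C)\subset\mathbb R^3$ so that $T$ preserves inclusion and disjointness.*

*Proof.* Let $\hat C$ be the union of $C$ and its bounded complementary domains. This is a contractible polyhedron. Define $\alpha_C$ on $\hat C$ to be $0$ on $C$ and to equal $\operatorname{area}(D)$ on each bounded complementary domain $D$. Put
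$$T(C)=\{(z,s):z\in\hat C,\ \alpha_C(z)\le s\le\operatorname{area}(\hat C)\}.$$
This set deformation retracts vertically onto a copy of $\hat C$.

If $C\subset C'$, then $\hat C\subset\hat C'$ and $\alpha_{C'}\le\alpha_C$ on $\hat C$. Hence $T(C)\subset T(C')$.

If $C\cap C'=\emptyset$, then either $\hat C\cap\hat C'=\emptyset$, or one of these sets, say $\hat C'$, lies in a bounded complementary domain $D$ of $C$. In the latter case $\operatorname{area}(\hat C')<\operatorname{area}(D)$. In both cases $T(C)\cap T(C')=\emptyset$. ∎

*Proof of Theorem 3B.1.* Let $q:X\to Q$ be any monotone surjection and let $\varepsilon>0$. Choose $e:X\to\mathbb R^2$ with fibers so small that the continua $E_y=e(q^{-1}(y))$ satisfy $E_y\cap E_{y'}=\emptyset$ whenever $d(y,y')\ge\varepsilon$. By compactness, the distances between such pairs have a positive lower bound. Hence the sets $E_y$ have compact connected polyhedral neighborhoods $C_y$ with the same disjointness property.

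Choose open neighborhoods $W_y$ of $y$, of diameter $<\varepsilon$, such that $E_{y'}\subset C_y$ for all $y'\in W_y$. Consider a finite open cover $\{O_j\}$ of $Q$ with $O_j\subset W_{y_j}$. For each simplex $\sigma$ of its nerve, the polyhedron $C_\sigma=\bigcup_{j\in\sigma}C_{y_j}$ is connected. Writing $\sigma(y)=\{j:y\in O_j\}$, we have
$$C_{\sigma(y)}\cap C_{\sigma(y')}=\emptyset\qquad\text{if }d(y,y')\ge3\varepsilon.\tag{1}$$

By Lemma 3B.2 and induction over skeleta, the nerve can be mapped into $\mathbb R^3$ so that each $\sigma$ goes into $T(C_\sigma)$. Composing with a canonical map of $Q$ to the nerve gives a $3\varepsilon$-map, by (1). Thus *every monotone image of $X$ has dimension at most $3$*.

Now let $Q=X_t$, where we may assume $t<1$. The Whitney levels of $Q$ are also monotone images of $X$. The Hurewicz theorem on dimension-lowering maps, applied to a Whitney map $C(Q)\to I$, gives $\dim C(Q)\le4$. But the hyperspace of a hereditarily indecomposable continuum of dimension at least $2$ is infinite-dimensional ([Ke]; see also [LS]). Hence $\dim Q\le1$.

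We may therefore choose $\{O_j\}$ with nerve of dimension at most $1$. Send each vertex $j$ into $C_{y_j}$, and each edge $\sigma$ to a polygonal path in $C_\sigma$. By (1), this yields a $3\varepsilon$-map of $Q$ into a finite union of segments. ∎

## 4. Embedding in the product of two pseudo-arcs

We keep the notation of section 3A. In section 4A we construct resolving functions with prescribed ends near a member of a level. In section 4B we join these functions together and so pass to a higher level. Section 4C contains the main theorem.

### 4A. *Resolving functions with prescribed ends*

**Lemma 4A.1.** *Let $S_0,S_1$ be disjoint closed subsets of a compactum $Y$. Let $V\subset Y$ be an open set that meets every continuum meeting both $S_0$ and $S_1$. Then $Y$ is the union of closed sets $Y',Y''$ such that $Y'\cap Y''\subset V$ and $S_0\cap Y''=\emptyset=S_1\cap Y'$.*

*Proof.* No component of the compactum $Y\setminus V$ meets both $S_0$ and $S_1$. So $Y\setminus V$ is the union of disjoint closed sets $K_0,K_1$ with $S_i\setminus V\subset K_i$. Take $\chi:Y\to I$ equal to $i$ on $K_i\cup S_i$, and put $Y'=\{\chi\le\frac12\}$, $Y''=\{\chi\ge\frac12\}$. ∎

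We need a classical property of the pseudo-arc [B1], [B2]: *if $y,y'$ lie in different composants of a pseudo-arc $L$, then for every $\xi>0$ there is a $\xi$-map $L\to I$ sending $y$ to $0$ and $y'$ to $1$.*

**Lemma 4A.2.** *Let $t>0$, and let $U$ be a relation on $X$ that is resolvable on every member of $X_t$. There is $\rho_0>0$ with the following property. Suppose that $A\in X_t$, that $Y\subset N(A,\rho_0)$ is compact, and that*

(i) *$S_0,S_1\subset Y$ are disjoint closed sets, possibly empty, of diameter $<\rho_0$;*

(ii) *$A\subset N(K,\rho_0)$ for every continuum $K\subset Y$ meeting both $S_0$ and $S_1$.*

*Then some $w:Y\to I$ resolves $U$ and satisfies $w^{-1}(i)=S_i$ for $i=0,1$.*

*Proof.* First fix a triple $(A,x_0,x_1)$ with $x_0,x_1\in A\in X_t$. We shall find $r>0$ such that the conclusion holds for disjoint closed $S_0,S_1\subset Y$ whenever
$$Y\subset N(A,r),\quad S_i\subset N(x_i,r),\quad A\subset N(K,r)\ \text{ for all }K\text{ as in (ii)}.\tag{2}$$

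Take a non-constant map $A\to I$ resolving $U$, extend it over $X$, and apply Lemma 2A.2. We obtain $g:X\to P$ such that $L=g(A)$ is non-degenerate and, for some $\xi>0$,
$$d(g(x),g(x'))>2\xi\qquad\text{for }(x,x')\in U\cap(A\times A).$$

The continuum $L$ is a pseudo-arc, so it has uncountably many composants. Choose $z\in A$ such that $g(z)$ lies outside the composants of $g(x_0)$ and $g(x_1)$ in $L$. There are $\xi$-maps $\pi_0,\pi_1:L\to I$ with $\pi_i(g(x_i))=0$ and $\pi_i(g(z))=1$.

Extend each $\pi_i$ over $P$. Then compose it with a self-map of $I$, close to the identity, that collapses small neighborhoods of $0$ and $1$ to these points. We may thus assume that $\pi_i=0$ near $g(x_i)$ and $\pi_i=1$ near $g(z)$, while $\pi_i|L$ remains a $\xi$-map. Put $v_i=\pi_ig$.

For $x,x'\in A$, each of the conditions
$$v_0(x)=v_0(x'),\qquad v_1(x)=v_1(x'),\qquad v_0(x)=v_1(x')=1\tag{3}$$
implies $d(g(x),g(x'))<2\xi$, and hence $(x,x')\notin U$. By compactness there is $r>0$ such that each condition in (3) implies $(x,x')\notin U$ for all $x,x'\in N(A,r)$. We may also assume that $v_i=0$ on $N(x_i,r)$ and $v_0=v_1=1$ on $N(z,r)$.

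Assume (2). Lemma 4A.1 applies with $V=Y\cap N(z,r)$. Define
$$w=\tfrac12v_0\ \text{ on }Y',\qquad w=1-\tfrac12v_1\ \text{ on }Y''.$$
The two formulas agree on $Y'\cap Y''$, and $w=i$ on $S_i$. If $w(x)=w(x')$, then one of the conditions (3) holds, possibly after interchanging $x$ and $x'$. Hence $w$ resolves $U$. To obtain $w^{-1}(i)=S_i$, replace $w$ by $(1-\tau)w+\tau\chi$, where $\tau>0$ is small and $\chi:Y\to I$ satisfies $\chi^{-1}(i)=S_i$.

It remains to make the radius uniform. The triples $(A,x_0,x_1)$ form a compact space in the maximum metric. Cover it by finitely many balls of radii $r_j/2$, where $r_j$ is the number found for the center, and put $\rho_0=\min_j r_j/4$. Given data as in the statement, choose $x_i\in A$ with $S_i\subset N(x_i,2\rho_0)$. The triple $(A,x_0,x_1)$ lies in one of the balls, and (2) holds for the center of that ball with $r=r_j$. ∎

### 4B. *Passing to a higher level*

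**Theorem 4B.1.** *Let $f:X\to I$, $\delta>0$ and $0<t<t'\le1$ satisfy*
$$f(M)\subset N(f(A),\delta/4)\quad\text{whenever }A\in X_t,\ M\in X_{t'},\ A\subset M.\tag{4}$$
*Let $U\supset D(f,\delta)$ be a relation that is resolvable on every member of $X_t$. Then there is $\rho>0$ with the following property.*

*Let $\Gamma\subset\mathbb R^2$ be a finite union of segments, and let $F:\mathbb R^2\to\mathbb R$ be a linear function that is constant on none of them. Let $h:X_t\to\Gamma$ be a $\rho$-map, and put $H=hq_t$. Then, for all sufficiently small $\eta>0$, the relation*
$$
\begin{aligned}
U'=D(f,\delta)\ &\cup\ \{(x,x'):|FH(x)-FH(x')|\ge\eta\}\\
&\cup\ \{(x,x')\in U:\|H(x)-H(x')\|\le2\eta\}
\end{aligned}
$$
*is resolvable on every member of $X_{t'}$.*

**Note.** Condition (4) does not involve $U$. This is why the levels can be fixed in advance in section 4C.

*Proof.* Take $\rho_0$ from Lemma 4A.2. Choose $\rho<\rho_0/2$ so that $d(x,x')<\rho$ implies $|f(x)-f(x')|<\delta/4$. Let $\Gamma$, $F$ and $h$ be given.

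*Step 1. Clusters.* Put $\ell=2F/\eta$ and $\lambda=\ell H$. The function $\lambda$ is constant on each member of $X_t$.

Let $J$ be a compact interval of length at most $4$. Call two points of $\Gamma\cap\ell^{-1}(J)$ equivalent if they are joined by a finite sequence in this set with steps of length at most $2\eta$. The equivalence classes are the *clusters over $J$*. If $J\subset J'$, each cluster over $J$ lies in a unique cluster over $J'$.

Each segment of $\Gamma$ meets $\ell^{-1}(J)$ in a connected set of length at most a constant times $\eta$. So the clusters over $J$ are finite in number and compact, and their diameters tend to $0$ with $\eta$, uniformly in $J$. Since $h$ is a $\rho$-map, the following holds for all sufficiently small $\eta$:
$$A\subset N(A',\rho)\quad\text{whenever }A,A'\in X_t\text{ are sent by }h\text{ into the same cluster.}\tag{5}$$

Fix such an $\eta$ and a continuum $M\in X_{t'}$. By Property (a), $M$ is a union of members of $X_t$. Put
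$$a=\min f(M)-\delta/4,\qquad b=\max f(M)+\delta/4.$$
For $k\in\mathbb Z$ let $c_k=a$ if $k$ is even and $c_k=b$ if $k$ is odd.

*Step 2. Cutting $M$ where $f$ is nearly extremal.* Let $C$ be a cluster over $[k-2,k+2]$ that meets $H(M)$. By (4) there is a point $x_{k,C}\in M\cap H^{-1}(C)$ with $|f(x_{k,C})-c_k|<\delta/2$. Define
$$V_k=\bigcup_C\ \{x\in M\cap H^{-1}(C):\ |\lambda(x)-k|<\tfrac14,\ d(x,x_{k,C})<\rho\}.$$
This set is open in $M$, because the clusters are relatively open in $\Gamma\cap\ell^{-1}([k-2,k+2])$. Moreover,
$$|f-c_k|<\delta\quad\text{on }V_k.\tag{6}$$

A continuum in $M$ that meets both $\{\lambda\le k-\frac14\}$ and $\{\lambda\ge k+\frac14\}$ contains a member of $X_t$ on which $\lambda=k$, by Property (a). That member meets $V_k$, by (5). Lemma 4A.1 therefore gives closed sets $L_k,R_k$ with
$$M=L_k\cup R_k,\quad L_k\subset\{\lambda<k+\tfrac14\},\quad R_k\subset\{\lambda>k-\tfrac14\},\quad \Sigma_k:=L_k\cap R_k\subset V_k.$$

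Put $Y_k=R_k\cap L_{k+1}$. These closed sets cover $M$, and only finitely many are non-empty. They satisfy
$$\lambda(Y_k)\subset(k-\tfrac14,k+\tfrac54),\qquad Y_{k-1}\cap Y_k=\Sigma_k,\qquad Y_j\cap Y_k=\emptyset\ \text{ if }|j-k|\ge2.\tag{7}$$

The *pieces* of $Y_k$ are the non-empty sets $Y_k\cap H^{-1}(B)$, where $B$ is a cluster over $[k-\frac14,k+\frac54]$. They form a finite partition of $Y_k$ into closed sets.

*Step 3. A function on each piece.* Let $Y=Y_k\cap H^{-1}(B)$ be a piece. Put $S_0=Y\cap\Sigma_k$ and $S_1=Y\cap\Sigma_{k+1}$, and choose $A\in X_t$ meeting $Y$. We check the hypotheses of Lemma 4A.2.

* By (5), $Y\subset N(A,\rho)$.
* The cluster $B$ lies in a single cluster $C$ over $[k-2,k+2]$, so $S_0\subset N(x_{k,C},\rho)$. Likewise $S_1$ lies in one ball of radius $\rho$. The two sets are disjoint.
* If a continuum $K\subset Y$ meets $S_0$ and $S_1$, then $\lambda$ is not constant on $K$. So $K$ contains a member of $X_t$, and $A\subset N(K,\rho)$ by (5).

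We obtain $w_Y:Y\to I$ resolving $U$, with $w_Y^{-1}(i)=S_i$. Since $U\supset D(f,\delta)$, Lemma 2B.2 and (6) give a path $\varphi_Y:I\to[a,b]$ from $c_k$ to $c_{k+1}$ with
$$|\varphi_Yw_Y-f|<\delta\quad\text{on }Y.$$
We may take $\varphi_Y$ piecewise linear and constant on no interval.

*Step 4. Synchronizing the pieces.* Fix $k$ with $Y_k\neq\emptyset$. The finitely many paths $\varphi_Y$, for the pieces $Y$ of $Y_k$, all start at the same end of $[a,b]$ and finish at the other. The mountain climbing theorem [Ho] says that for such paths there are maps $\theta_Y:I\to I$, fixing $0$ and $1$, for which all the compositions $\varphi_Y\theta_Y$ equal one path $\psi_k$.

By Lemma 2A.1 choose $\tilde w_Y:Y\to I$ with $\tilde w_Y^{-1}(i)=w_Y^{-1}(i)$ and with $\theta_Y\tilde w_Y$ very close to $w_Y$. Then $\theta_Y\tilde w_Y$ resolves $U$, hence so does $\tilde w_Y$, and
$$|\psi_k\tilde w_Y-f|<\delta\quad\text{on }Y.\tag{8}$$

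*Step 5. The function on $M$.* Define $u=k+\tilde w_Y$ on each piece $Y$ of $Y_k$. By (7) this is a well-defined map $M\to\mathbb R$, and $u^{-1}(k)=\Sigma_k$.

Suppose $u(x)=u(x')$. Then $x$ and $x'$ lie in a common $Y_k$. We check that $(x,x')$ belongs to none of the three parts of $U'$.

* By (8), both $f(x)$ and $f(x')$ differ from $\psi_k(u(x)-k)$ by less than $\delta$. So $(x,x')\notin D(f,\delta)$.
* By (7), $|\lambda(x)-\lambda(x')|<\frac32$. So $|FH(x)-FH(x')|<\eta$.
* If $\|H(x)-H(x')\|\le2\eta$, then $x$ and $x'$ lie in the same piece $Y$. Since $\tilde w_Y$ resolves $U$, we get $(x,x')\notin U$.

Thus $u$ resolves $U'$. ∎

### 4C. *The main theorem*

**Theorem 4C.1.** *For a hereditarily indecomposable continuum $X$ the following are equivalent:*

(i) *$X$ is quasi-embeddable in $\mathbb R^2$;*

(ii) *$X$ embeds in $P^2$;*

(iii) *the embeddings form a dense $G_\delta$ in the space of maps $X\to P^2$.*

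*Proof.* Only (i)$\Rightarrow$(iii) needs proof, and we may assume that $X$ is non-degenerate. We verify the hypothesis of Theorem 2B.1. Let $f_1,f_2:X\to I$ and $\delta,\varepsilon>0$ be given, and put
$$E=\{(x,x'):d(x,x')\ge\varepsilon\}.$$

Call $t\in(0,1]$ *admissible* if there are relations $U_1,U_2$, each resolvable on every member of $X_t$, such that
$$U_1\supset D(f_1,\delta),\qquad U_2\supset D(f_2,\delta),\qquad U_1\cup U_2\supset E.$$
It suffices to show that $1$ is admissible. Indeed, if $u_i:X\to I$ resolves $U_i$ for $i=1,2$, then $(u_1,u_2)$ is the required $\varepsilon$-map.

Every sufficiently small $t_0>0$ is admissible. To see this, take $U_i=E\cup D(f_i,\delta)$. These compact sets miss the diagonal, so for small $t_0$ no member of $X_{t_0}$ contains a pair from either of them.

By Property (b), choose $t_0<t_1<\dots<t_N=1$ so that (4) holds for both $f_1$ and $f_2$ and every pair of consecutive levels. Suppose that $t=t_j$, $j<N$, is admissible, with relations $U_1,U_2$. Let $\rho$ be the smaller of the two numbers that Theorem 4B.1 assigns to $(f_1,U_1)$ and $(f_2,U_2)$.

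By Theorem 3B.1 there is a $\rho$-map $h:X_t\to\Gamma$, where $\Gamma\subset\mathbb R^2$ is a finite union of segments. After a rotation, no segment is parallel to a coordinate axis. Apply Theorem 4B.1 to $(f_i,U_i)$ with $F$ equal to the $i$th coordinate, using the same $h$ and the same small $\eta$ for $i=1,2$. We obtain relations $U_i'\supset D(f_i,\delta)$ that are resolvable on every member of $X_{t_{j+1}}$.

Let $(x,x')\in E$. If $\|H(x)-H(x')\|>2\eta$, then some coordinate of $H(x)-H(x')$ has absolute value at least $\eta$, so the pair lies in $U_1'\cup U_2'$. Otherwise the pair lies in $U_i'$ for whichever $i$ satisfies $(x,x')\in U_i$. Hence $E\subset U_1'\cup U_2'$, and $t_{j+1}$ is admissible. By induction, so is $1$. ∎

## 5. Lower bounds for the number of factors

In section 5A we show that the exponent $2n+1$ cannot be lowered. In section 5B we show that $n$ factors never suffice when $n\ge2$.

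### 5A. *Continua that require $2n+1$ factors*

**Theorem 5A.1.** *For each $n\ge1$ there is an $n$-dimensional hereditarily indecomposable continuum that is not quasi-embeddable in $\mathbb R^{2n}$. Consequently, it does not embed in $P^{2n}$.*

Let $K$ be the $n$-skeleton of the $(2n+2)$-simplex. We use two known results. The first is Bing's partition theorem [B3]: *any two disjoint closed subsets of a continuum are separated by a hereditarily indecomposable compactum.*

The second is the homological van Kampen–Flores theorem of Goaoc, Paták, Patáková, Tancer and Wagner [GPPTW]: *there is no chain map from the simplicial chains of $K$ to the singular chains of $\mathbb R^{2n}$, both with coefficients in $\mathbb Z_2$, that sends each vertex to an odd number of points and sends disjoint simplices to chains with disjoint supports.*

*Proof of Theorem 5A.1.* Let $S\subset K\times(0,1)$ be a hereditarily indecomposable compactum separating $K\times\{0\}$ from $K\times\{1\}$ in $K\times I$. Let $G_0$ be the component of the complement of $S$ that contains $K\times\{0\}$. Let $G_1$ be the component of the complement of $\overline{G_0}$ that contains $K\times\{1\}$. Define $X$ to be the boundary of $G_1$.

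Then $X\subset S$, so $X$ is hereditarily indecomposable, and $X$ still separates the two ends. It is nowhere dense in an $(n+1)$-dimensional polyhedron, so $\dim X\le n$.

The sets $\overline{G_1}$ and $(K\times I)\setminus G_1$ are continua with intersection $X$. Collapsing each end to a point turns them into two continua that cover the suspension of $K$ and have the same intersection. The suspension is a simply connected polyhedron, hence unicoherent. Therefore $X$ is connected.

Suppose that $X$ is quasi-embeddable in $\mathbb R^{2n}$. Extend a map $X\to\mathbb R^{2n}$ with sufficiently small fibers to $e:K\times I\to\mathbb R^{2n}$. By compactness, $X$ has a neighborhood $O\subset K\times(0,1)$ such that
$$e(O\cap(\sigma\times I))\cap e(O\cap(\tau\times I))=\emptyset\quad\text{for disjoint simplices }\sigma,\tau\text{ of }K.\tag{9}$$

Take a real function on $K\times I$ with zero set $X$, negative on $K\times\{0\}$ and positive on $K\times\{1\}$. Choose a fine triangulation in which every $\sigma\times I$ is a subcomplex. Approximate the function by a simplexwise linear one that vanishes at no vertex, has the same signs on the ends, and has zero set $Z\subset O$.

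Each $Z_\sigma=Z\cap(\sigma\times I)$ is a compact piecewise linear manifold of dimension $\dim\sigma$, with boundary $Z\cap(\partial\sigma\times I)$. For a vertex $v$, the set $Z_v$ has an odd number of points. Triangulate $Z$ compatibly with these subsets and order its vertices. Taking fundamental chains modulo $2$, we get a chain map $\sigma\mapsto e_\#[Z_\sigma]$. By (9), it contradicts the theorem quoted above.

Thus $X$ is not quasi-embeddable in $\mathbb R^{2n}$. Every compactum of dimension less than $n$ embeds in $\mathbb R^{2n-1}$, so $\dim X=n$. ∎

### 5B. *Products of acyclic curves*

Here $H^*$ denotes Čech cohomology with integer coefficients, and $H_c^*$ denotes cohomology with compact supports. Top-dimensional cohomology was used to obstruct embeddings in products of curves in [DK] and [KKS]. We need one observation from these papers [KKS, Lemma 2A.4]: *if $Y$ is an $n$-dimensional compactum and $Y'\subset Y$ is closed, then $H^n(Y)\to H^n(Y')$ is onto.*

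**Theorem 5B.1.** *Let $Y_1,\dots,Y_n$, $n\ge2$, be curves with $H^1(Y_i)=0$. Then every hereditarily indecomposable compactum $X\subset Y_1\times\dots\times Y_n$ has dimension less than $n$.*

*Proof.* By the Alexandroff theorem on cohomological dimension, it suffices to show that $H_c^n(O)=0$ for each open $O\subset X$.

For $i=1,2$ let $r_i:X\to\prod_{j\ne i}Y_j$ be the projection. Let $B_i$ be the union of those components of fibers of $r_i$ that meet $X\setminus O$. A Hausdorff limit of continua lying in fibers is a continuum lying in a fiber, so $B_i$ is closed. Thus $O_i=X\setminus B_i$ is an open subset of $O$.

A point of $O\cap B_1\cap B_2$ would be the only common point of two non-degenerate subcontinua of $X$, which is impossible. Hence $O=O_1\cup O_2$. Since $\dim X\le n$, the Mayer–Vietoris sequence gives an epimorphism
$$H_c^n(O_1)\oplus H_c^n(O_2)\to H_c^n(O).$$

A fiber of $r_i|O_i$ is an open subset of a fiber of $r_i$ and is a union of its components. It is therefore a disjoint union of compact relatively open sets. Each of these embeds in $Y_i$, so its first cohomology vanishes by the observation above. Hence the fibers of $r_i|O_i$ have $H_c^q=0$ for all $q\ge1$.

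The Leray spectral sequence with compact supports [Br] now identifies $H_c^n(O_i)$ with the $n$th cohomology of a sheaf on $\prod_{j\ne i}Y_j$. This product has dimension at most $n-1$, so $H_c^n(O_i)=0$. ∎

**Remark.** For $n\ge2$, the least number of pseudo-arcs needed for an $n$-dimensional hereditarily indecomposable continuum thus lies between $n+1$ and $2n+1$. The upper value is attained by Theorem 5A.1. The lower one is attained because $P^{n+1}$, like every $(n+1)$-dimensional continuum, contains an $n$-dimensional hereditarily indecomposable continuum [B3].

### Problem to Chapter 5

Our results characterize embeddability in $P^m$ when $m\le2$ or $m>2\dim X$. They leave the following question open.

**Problem 5.1.** *Let $m\ge3$. Does every hereditarily indecomposable continuum that is quasi-embeddable in $\mathbb R^m$ embed in $P^m$?*
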